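\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Roman{theorem}}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\hb}{\underline{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
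\newcommand{\w}{\mathrm{w}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\moy}{\mathbin{\#}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Id}{Id}

\title[Egorov's theorem up to the critical time]{Egorov's theorem in the Weyl--H\"ormander calculus\\ up to the critical time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ be an admissible metric on phase space with maximal gain $\hb$, and let $p$ be a Hamiltonian whose flow expands $g$ at a rate at most $\Lambda$. We prove Egorov's theorem in the classes $S(m,g)$, with uniform estimates on the full symbol, up to any fixed fraction smaller than one of the time $T_*=\frac{2}{3\Lambda}\log(1/\hb)$. For a class of weights that contains $m=1$, we reach $T_*+O(1/\Lambda)$. An explicit example shows that this time is optimal and that a condition on the weight is needed to reach it. This extends a theorem of Prouff, which covers the time $\frac38T_*$ at best. We also remove the decay hypothesis on the Hamiltonian from that theorem, weaken the other hypotheses, and prove essential self-adjointness instead of assuming it.
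\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

The moment at which quantum and classical observables separate can be computed in a simple model. Let $V\in C_c^\infty(\R;\R)$ be equal to $\frac43x^3$ on $[-1,1]$, let $\hslash\in(0,\frac12]$, and let $P$ be the Weyl quantization of
\begin{equation}\label{eq:model}
p(x,\xi)=-x\bigl(\xi-\hslash^{-1}V'(x)\bigr).
\end{equation}
Consider an observable $f(\hslash\xi)$, with $\hat f\in C_c^\infty([-2,2])$. On the line $x=0$, its classical evolution is $f(e^t\hslash\xi)$. On the same line, for $0\le t\le\log(1/\hslash)$, the Weyl symbol of $e^{itP}f(\hslash D)e^{-itP}$ is
\begin{equation}\label{eq:airy}
\bigl(e^{-i\varepsilon_tD^3}f\bigr)(e^t\hslash\xi),\qquad \varepsilon_t=\tfrac13\hslash^2(e^{3t}-1),\qquad D=\tfrac1i\partial
\end{equation}
(see Section~\ref{sec:examples}). The two evolutions thus differ by an Airy propagator, which becomes visible at time $\frac23\log(1/\hslash)$.

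Statements of the form $e^{itP}a^\w e^{-itP}\approx(a\circ\phi^t)^\w$, where $\phi^t$ is the Hamiltonian flow, go back to Egorov~\cite{Eg}. In the semiclassical calculus they were extended to logarithmic times by Bambusi, Graffi and Paul~\cite{BGP} and by Bouzouina and Robert~\cite{BR}. The role of the constant $\frac23$ in that calculus is known, notably from the work of Guedes Bonthonneau~\cite{GB}; see Section~\ref{sec:related}. For general Weyl--H\"ormander metrics, the best result we know of is due to Prouff~\cite[Theorem~I]{Pr}, after work of Bony~\cite{Bo} on bounded times. There the constant in front of the logarithm is at most $\frac14$, and $\nabla^3p$ has to satisfy a decay condition expressed with a background Euclidean metric.

We show that the model gives the correct time scale for general admissible metrics, and that no such decay is needed.

\subsection{The classical and quantum dynamics}

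The phase space is $W=\R^{2d}$, with points $X,Y,Z$ and symplectic form $\sigma((x,\xi),(y,\eta))=\xi\cdot y-\eta\cdot x$. We write $a^\w$ for the Weyl quantization of $a$, with Planck constant $1$, and $\moy$ for the Moyal product. Given a smooth real function $p$, the flow of $H_p=(\partial_\xi p,-\partial_xp)$ is denoted by $\phi^t$, and $e^{tH_p}a=a\circ\phi^t$. The closure of $p^\w$, initially defined on $\cS=\cS(\R^d)$, is denoted by $P$.

As in~\cite{Pr}, $e^{t\cH_p}a$ is the Weyl symbol of $e^{itP}a^\w e^{-itP}$, and
\[
\cH_pa=i(p\moy a-a\moy p),\qquad \cH_p^{(3)}=\cH_p-H_p .
\]
The terms of the Egorov expansion are those of the Dyson series:
\begin{equation}\label{eq:defE}
\cE_0(t)=e^{tH_p},\qquad \cE_j(t)=\int_0^te^{(t-s)H_p}\cH_p^{(3)}\cE_{j-1}(s)\,ds,\qquad
\widehat\cE_j(t)=e^{t\cH_p}-\sum_{i<j}\cE_i(t).
\end{equation}

\subsection{Metrics on the phase space}

For a Riemannian metric $g$ on $W$, set $\jap{\zeta}_g=(1+|\zeta|_g^2)^{1/2}$ and
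\[
|\zeta|_{g^\sigma}=\sup_{\zeta'\ne0}\frac{|\sigma(\zeta,\zeta')|}{|\zeta'|_g},\qquad
h(X)=\sup_{\zeta\neq0}\frac{|\zeta|_{g_X}}{|\zeta|_{g_X^\sigma}},\qquad \hb=\sup_Wh .
\]
Two positive numbers or quadratic forms are \emph{comparable up to $M$} if each is at most $M$ times the other. The metric is \emph{admissible} if $\hb\le1$ and there are structure constants $r,C,N>0$ such that $g_X$ and $g_Y$ are comparable
\begin{itemize}
\item up to $C$ when $|X-Y|_{g_X}\le r$ (slow variation);
\item up to $C\jap{X-Y}^N_{g_X^\sigma}$ for all $X,Y$ (temperance).
\end{itemize}
A positive function $m$ is an \emph{admissible weight} if $m(X)$ and $m(Y)$ have the same two properties.

The $k$-th differential is denoted by $\nabla^k$, and $|\cdot|_g$ is the norm of a multilinear map. In $|\nabla^k\phi^t|_g(X)$, the arguments are measured with $g_X$ and the value with $g_{\phi^tX}$. For any metric and any positive weight, admissible or not, the class $S(m,g)$ is defined by the seminorms
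\[
|a|^{(k)}_{S(m,g)}=\max_{j\le k}\,\sup_W\,m^{-1}|\nabla^ja|_g .
\]
We use the same notation for tensors such as $\nabla a$.

\subsection{Assumptions and main results}

\begin{assumption}\label{as}
The metric $g$ is admissible, $p$ is smooth and real, and its flow is complete. There are positive constants $\Lambda$, $N_0$ and $C_k$ such that the following holds for all $t\in\R$ and $X,Y\in W$.
\begin{enumerate}[label=(\roman*)]
\item\label{i} (Expansion rate.) $|d\phi^t|_g\le C_0e^{\Lambda|t|}$.
\item\label{ii} (Regularity of the vector field.) $|\nabla^kH_p|_g\le C_k\Lambda$ for all $k\ge2$.
\item\label{iii} (Temperance along the flow.) $g_{\phi^tY}\le C_0\bigl(e^{\Lambda|t|}\jap{X-Y}_{g_X^\sigma}\bigr)^{N_0}g_{\phi^tX}$.
\end{enumerate}
\end{assumption}

We set
\begin{equation}\label{eq:defs}
g(t)=e^{2\Lambda|t|}g,\quad m(t)=m\circ\phi^t,\quad T_*=\frac{2}{3\Lambda}\log\frac1\hb,\quad
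\varepsilon_t=\Lambda\Bigl|\int_0^t(h\circ\phi^{t-s})^2e^{3\Lambda|s|}\,ds\Bigr| .
\end{equation}
The function $\varepsilon_t$ is the small parameter of the expansion. In the model, it is the number in~\eqref{eq:airy}. Since $h\circ\phi^t\le C_0^2e^{2\Lambda|t|}h$ (Lemma~\ref{lem:flow}), we have
\begin{equation}\label{eq:epsbounds}
\varepsilon_t\le\hb^2e^{3\Lambda|t|}\qquad\text{and}\qquad\varepsilon_t\le C_0^4\,h^2e^{4\Lambda|t|}.
\end{equation}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{as}, $P$ is self-adjoint and $e^{-itP}$ is continuous on $\cS$ for all $t$. Let $m$ be an admissible weight, $\delta\in(0,1)$ and $L\ge1$. For all $\ell\ge0$ and $j\ge1$, there exist $k$ and $C$ such that, for all $a\in S(m,g)$ and
\[
0<|t|\le(1-\delta)T_*+L/\Lambda,
\]
we have
\begin{align}
|e^{t\cH_p}a|^{(\ell)}_{S(m(t),g(t))}+|e^{tH_p}a|^{(\ell)}_{S(m(t),g(t))}&\le C|a|^{(k)}_{S(m,g)},\label{eq:main1}\\
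|\cE_j(t)a|^{(\ell)}_{S(\varepsilon_t^jm(t),g(t))}+|\widehat\cE_j(t)a|^{(\ell)}_{S(\varepsilon_t^jm(t),g(t))}&\le C|\nabla a|^{(k)}_{S(m,g)}.\label{eq:main2}
\end{align}
The numbers $k$ and $C$ depend only on $d,\ell,j,\delta,L$, the structure constants of $g$ and $m$, and the constants $N_0$, $(C_i)_i$ of Assumption~\ref{as}. In particular they do not depend on $\hb$ or $\Lambda$.
\end{theorem}

To take $\delta=0$, we need a condition on the weight.

\begin{definition}\label{def:tame}
An admissible weight $m$ is \emph{tame} if there are $r,C,N>0$ such that, for all $t$,
\[
|X-Y|_{g_X}\le r\quad\Longrightarrow\quad m(\phi^tY)\le C\jap{X-Y}^N_{g_X(t)}\,m(\phi^tX).
\]
\end{definition}

Admissible weights that are invariant under the flow, such as $m=1$, are tame. By~\ref{i}, so are those with $m(Y)\le C(1+d_g(X,Y))^Nm(X)$, where $d_g$ is the Riemannian distance. These include the order functions of semiclassical analysis.

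\begin{theorem}[The critical time]\label{thm:end}
Under Assumption~\ref{as}, let $m$ be tame and $L\ge1$. Then~\eqref{eq:main1} and~\eqref{eq:main2} hold for all
\[
|t|\le T_*+L/\Lambda,
\]
with $\varepsilon_t$ replaced by $\hb^2e^{3\Lambda|t|}$. The constants now depend on those of Definition~\ref{def:tame} instead of $\delta$.
\end{theorem}

\begin{theorem}[Optimality]\label{thm:sharp}
The Hamiltonian~\eqref{eq:model} and the metric $g=dx^2+\hslash^2d\xi^2$, for which $\hb=\hslash$, satisfy Assumption~\ref{as} with $\Lambda=1$, uniformly in $\hslash$.
\begin{enumerate}[label=(\alph*)]
\item For every $k$ there is $c>0$ such that, for all $\hslash\in(0,\frac12]$ and $T_*\le t\le\frac32T_*$,
\[
\sup\bigl\{|e^{t\cH_p}a(0,0)|:\ |a|^{(k)}_{S(1,g)}\le1\bigr\}\ge c\,e^{\frac32(t-T_*)}.
\]
\item The weights $m=(e^{-\jap{\hslash\xi}}+\hslash)^{-1}$ are admissible uniformly in $\hslash$. For these weights, at $t=T_*$ and $\ell=0$, estimate~\eqref{eq:main1} does not hold with $k$ and $C$ independent of $\hslash$.
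\end{enumerate}
\end{theorem}

By (a), the constant $L$ in Theorem~\ref{thm:end} cannot be replaced by any function tending to infinity as $\hb\to0$. By (b), Theorem~\ref{thm:main} is false for $\delta=0$.

\subsection{Comments}

\subsubsection{Comparison with Prouff's theorem}
The hypotheses of~\cite[Theorem~I]{Pr} are completeness of the flow, essential self-adjointness of $p^\w$, and
\begin{gather}
\tfrac12|\mathcal L_{H_p}g|_g\le\Lambda,\qquad \nabla^3p\in S(\hb/h,g),\qquad g_{\phi^tX}\le Ce^{2\Upsilon|t|}g_X,\label{eq:Pr1}\\
\nabla^3p\in S\bigl((\theta_g\hb^{1/2})^{-\epsilon}(\hb/h)^3,g\bigr)\quad\text{for some }\epsilon>0.\label{eq:Pr2}
\end{gather}
Here $\Lambda\ge c\hb$, and the temperance weight $\theta_g=\sup_\zeta|\zeta|_{g^\sigma}/|\zeta|$ is computed with a fixed Euclidean norm. The three conditions in~\eqref{eq:Pr1} imply~\ref{i}, \ref{ii} and~\ref{iii} respectively. This follows from Gr\"onwall's lemma, from $|\nabla^kH_p|_g\le h|\nabla^{k+1}p|_g$, and from the temperance of $g$.

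With $\Lambda'=\Lambda+2\Upsilon$, the conclusion of~\cite{Pr} holds for $|t|\le T_0+\frac1{4\Lambda'}\log(1/\hb)$, with the metric $e^{2\Lambda'|t|}g$ and the small parameter $h^2e^{4\Lambda'|t|}$. By~\eqref{eq:epsbounds}, it is contained in Theorem~\ref{thm:main}, applied with the rate $\Lambda'$ and $\delta=\frac58$. One may also apply Theorem~\ref{thm:main} with the rate $\Lambda$, and then $\Upsilon$ affects only $N_0$. The improvements are the following.
\begin{itemize}
\item The factor $\frac1{4(\Lambda+2\Upsilon)}$ in the time scale becomes $\frac2{3\Lambda}$, which is optimal. The small parameter is the exact one of the model.
\item Condition~\eqref{eq:Pr2} is removed, and self-adjointness becomes a conclusion.
\item Any constant $C_0$ is allowed in~\ref{i}. Under~\eqref{eq:Pr1}, one can therefore take for $\Lambda$ any number larger than the maximal expansion rate $\limsup_{|t|\to\infty}|t|^{-1}\log\sup_W|d\phi^t|_g$.
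\end{itemize}
The loss in the time scale, the use of $\theta_g$ and $\Upsilon$, and the restriction to $C_0=1$ are pointed out as possibly technical in~\cite[Sections~1.5 and~1.8]{Pr}.

\subsubsection{On Assumption~\ref{as}}
Suppose that $g$ is geodesically temperate, that is, $g_Y\le C(1+d_{g^\sigma}(X,Y))^Ng_X$. Then~\ref{iii} follows from~\ref{i}, because Lemma~\ref{lem:flow} and temperance along the segment $[X,Y]$ give
\[
d_{g^\sigma}(\phi^tX,\phi^tY)\le C_0e^{\Lambda|t|}d_{g^\sigma}(X,Y)\le Ce^{\Lambda|t|}\jap{X-Y}_{g_X^\sigma}^{N}.
\]
We do not know whether~\ref{iii} can be dropped for all admissible metrics.

\subsubsection{On the uncertainty principle}
For $|t|>\frac34T_*$ the metric $g(t)$ is not admissible. In that range our results are pointwise bounds on symbols and all their derivatives. We claim no $L^2$ bounds for the individual terms of the expansion there.

\subsection{An example of application}

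The weaker hypotheses matter already for bounded times. Let $V\in C_b^\infty(\R^2;\R)$ be nonconstant, and consider
\[
p=\xi_1^2+\xi_2+V(x_1,x_2),\qquad g=dx_1^2+d\xi_1^2+dx_2^2+\jap{\xi_2}^{-2}d\xi_2^2 .
\]
This is a Schr\"odinger operator with a time-dependent potential, written in autonomous form. The norms $|\nabla^kH_p|_g$, $k\ge1$, are bounded, and so is $|\nabla_{H_p}g|_g$, because $\dot\xi_2=-\partial_2V$. Gr\"onwall's lemma gives~\ref{i} and the last condition in~\eqref{eq:Pr1}, so Assumption~\ref{as} holds. On the other hand $h=1$ and $\theta_g$ is comparable to $\jap{\xi_2}$, so~\eqref{eq:Pr2} fails. The symplectic eigenvalues of $g$ are $1$ and $\jap{\xi_2}^{-1}$, so its symplectic eccentricity is unbounded.

\subsection{Idea of proof}

Each term of~\eqref{eq:defE} gains $\hb^2e^{3\Lambda t}$. This uses only the uncertainty principle between $g$ and $g(t)$, which still holds after $g(t)$ has ceased to be admissible. Before time $(1-\delta)T_*$, the gain beats any fixed power of $e^{\Lambda t}$. It is then enough to bound $e^{t\cH_p}$ on symbol classes with an exponential loss.

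We obtain this bound from a weighted estimate for the matrix of $e^{-itP}$ between wave packets, which needs no smallness. It lets us conjugate operators of any order, whereas condition~\eqref{eq:Pr2} serves in~\cite{Pr} to reduce to bounded operators.

At the critical time nothing is gained. We then sum the effect of $\cH_p^{(3)}$ by an Airy parametrix. This shows that the loss between times $s$ and $t$ is a power of $e^{\Lambda(t-s)}$ only, which the Dyson series can absorb.

\subsection{Related works}\label{sec:related}

The constant $\frac23$ is not new in the semiclassical calculus. It can be read from the remainder estimates of~\cite{BR}, and Guedes Bonthonneau~\cite{GB} showed that the long time Egorov lemma holds on this scale. Galkowski and Zworski~\cite[Section~3]{GZ1} obtain the parameter $\hslash^2e^{3\Gamma t}$ in Hilbert--Schmidt norm, where $\Gamma$ bounds the Hessian of the Hamiltonian. In~\cite[Theorem~5]{GZ2} they prove symbol estimates with exponential loss for the flat metric, the counterpart of our Proposition~\ref{prop:crude}. For flat metrics, Theorem~\ref{thm:main} should be seen as a variant of these results, and its contribution is the general case. To our knowledge, the uniform pointwise bounds of Theorem~\ref{thm:end} are new for flat metrics too. The mechanism behind~\eqref{eq:model}, a dilation combined with a cubic phase, is used by Hern\'andez, Ranard and Riedel~\cite{HRR} for open systems.

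Bony~\cite{Bo} treats propagators as Fourier integral operators between Weyl--H\"ormander calculi, under assumptions of geodesic temperance and absence of symplectic eccentricity; see the account in~\cite[Section~1.11]{Pr}.

Several of our tools are borrowed. The Dyson series and the commutator identity~\eqref{eq:comm} come from~\cite{Pr}, and the bounds on $\nabla^k\phi^t$ from~\cite{BR,Pr}. Lemma~\ref{lem:prod} adapts the biconfinement estimate of Bony and Lerner~\cite{BL} and H\"ormander's calculus with two metrics~\cite[Section~18.5]{Ho}. Describing symbol classes by almost diagonal matrices is in the spirit of Bony and Chemin~\cite{BC} and of Pilipovi\'c and Prangoski~\cite{PP}. Propagating wave packets by the quadratic part of the Hamiltonian is classical for flat metrics~\cite{CR,Ta}.

\subsection{Plan of the article}

Section~\ref{sec:calc} contains the symbolic calculus, Section~\ref{sec:classical} the estimates on the flow, and Section~\ref{sec:terms} the estimates on $\cE_j(t)$. The bound with exponential loss is proved in Section~\ref{sec:quantum}. Theorems~\ref{thm:main}, \ref{thm:end} and~\ref{thm:sharp} are proved in Sections~\ref{sec:proofmain}, \ref{sec:proofend} and~\ref{sec:examples}.

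\section{The Weyl--H\"ormander calculus}\label{sec:calc}

Assumption~\ref{as} is in force until the end of Section~\ref{sec:proofend}. Replacing $p$ by $p/\Lambda$, we take $\Lambda=1$. Replacing $p$ by $-p$ reduces every statement to positive times. The constants $C,c,N,K$ may change from line to line, and never depend on $\hb$, on times, or on points of $W$.

\subsection{The intermediate metric}

We use the following facts from~\cite[Chapter~2]{Le} and~\cite[Sections~18.4--18.6]{Ho}.

First, let $\gamma$ be a slowly varying metric and $r>0$ be small. There is a family $(\varphi_Y)$ of real functions, bounded in $S(1,\gamma)$, with $\varphi_Y$ supported in $\{|\cdot-Y|_{\gamma_Y}\le r\}$ and $\int\varphi_Y|\gamma_Y|^{1/2}dY=1$. Here $|\gamma_Y|$ is the determinant. The bounds depend only on $r$ and the slow variation constants~\cite[Theorem~2.2.7]{Le}. They are therefore uniform for the metrics $\lambda^2\gamma$, $\lambda\ge1$.

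Second, for admissible metrics and weights, symbols quantize to continuous operators on $\cS$ and $\cS'$. The Moyal product maps $S(m_1,\gamma)\times S(m_2,\gamma)$ to $S(m_1m_2,\gamma)$, and it is continuous on bounded sets for the $C^\infty$ topology.

Third, the geometric mean $G$ of $g$ and $g^\sigma$ is admissible~\cite[Proposition~2.2.20]{Le}. At each point there are linear symplectic coordinates in which
\begin{equation}\label{eq:normal}
g=\sum_jh_j(dx_j^2+d\xi_j^2),\quad G=\sum_j(dx_j^2+d\xi_j^2),\quad g^\sigma=\sum_jh_j^{-1}(dx_j^2+d\xi_j^2),\quad h=\max_jh_j .
\end{equation}
The maps $g\mapsto g^\sigma$ and $g\mapsto G$ commute with linear symplectic transformations and preserve comparability up to $M$.

Given $\zeta\in W$ and $c>0$, we can write
\begin{equation}\label{eq:split}
\zeta=\zeta'+\zeta'',\qquad|\zeta'|_g\le c,\qquad|\zeta''|_{g^\sigma}\le|\zeta|_G^2/c .
\end{equation}
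Indeed, take for $\zeta'$ the component of $\zeta$ in the planes of~\eqref{eq:normal} for which $h_j|\zeta|_G^2\le c^2$. Put
\[
\Delta(X,Y)=\jap{X-Y}_{G_X}.
\]
Apply~\eqref{eq:split} to $Y-X$, and use slow variation and then temperance. This shows that the values at $X$ and $Y$ of $g$, of $G$, and of any $g$-admissible weight are comparable up to $C\Delta(X,Y)^N$. It follows that
\begin{equation}\label{eq:Delta}
\Delta(Y,X)\le C\Delta(X,Y)^N,\qquad\Delta(X,Z)\le C\Delta(X,Y)^N\Delta(Y,Z),\qquad\int\frac{dY}{\Delta(X,Y)^{2d+1}}=C .
\end{equation}
In particular $\Delta(\cdot,Z)$ is a $G$-admissible weight, uniformly in $Z$. Also, for every $n$ there is $n'$ such that
\begin{equation}\label{eq:conv}
\int\Delta(X,Z)^{-n'}\Delta(Z,Y)^{-n'}\,dZ\le C\Delta(X,Y)^{-n}.
\end{equation}
We shall work in the algebra $\cA=\bigcup_NS(\Delta(\cdot,0)^N,G)$. It contains the polynomials and the classes $S(m,g)$ with $m$ admissible. By the next lemma, it contains $p$.

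\begin{lemma}\label{lem:taylor}
Let $q_X$ be the Taylor polynomial of degree two of $p$ at $X$. For some $N$, the symbols $\hb^{-1/2}(p-q_X)$ are bounded in $S(\Delta(\cdot,X)^N,G)$, uniformly in $X$.
\end{lemma}

\begin{proof}
Let $k\ge3$ and let $\zeta_1,\dots,\zeta_k$ be coordinate vectors in~\eqref{eq:normal}. Order them so that $\zeta_1$ corresponds to the largest $h_j$. Then $|\zeta_1|_{g^\sigma}|\zeta_2|_g\le1$, and~\ref{ii} gives
\[
|\nabla^kp(\zeta_1,\dots,\zeta_k)|=\bigl|\sigma\bigl(\nabla^{k-1}H_p(\zeta_2,\dots,\zeta_k),\zeta_1\bigr)\bigr|\le C|\zeta_1|_{g^\sigma}\prod_{i\ge2}|\zeta_i|_g\le C\hb^{1/2}.
\]
Hence $|\nabla^kp|_G\le C\hb^{1/2}$ for $k\ge3$. Derivatives of order at most two of $p-q_X$ are estimated by Taylor's formula and the temperance of $G$.
\end{proof}

\subsection{Products beyond the uncertainty principle}

For $f,b\in C_c^\infty(W)$ and $\theta\in[-1,1]$, define
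\begin{equation}\label{eq:moy}
(f\moy_\theta b)(X)=\pi^{-2d}\int\Bigl(\int e^{-2i\sigma(y,z)}f(X+y)\,dy\Bigr)b(X+\theta z)\,dz .
\end{equation}
For $\theta=1,0,-1$ this is $f\moy b$, $fb$ and $b\moy f$ respectively.

Given an admissible metric $\gamma$ and $\lambda\ge1$, we call $w>0$ a \emph{$(\gamma,\lambda)$-weight} if it is slowly varying for $\lambda^2\gamma$ and temperate for $\gamma$. Products and positive superpositions of such weights are again $(\gamma,\lambda)$-weights.

\begin{lemma}\label{lem:prod}
Suppose that either $\gamma=G$ and $\lambda=1$, or $\gamma=g$ and $1\le\lambda\le e^L\hb^{-2/3}$. Let $w_1$ be a $(\gamma,1)$-weight and $w_2$ a $(\gamma,\lambda)$-weight. There are $k$ and $C$, independent of $\lambda$ and $\theta$, such that
\[
|f\moy_\theta b|\le Cw_1w_2\,|f|^{(k)}_{S(w_1,\gamma)}|b|^{(k)}_{S(w_2,\lambda^2\gamma)} .
\]
\end{lemma}

\begin{proof}
Normalize both seminorms to $1$ and fix $X$. Let $r$ be a common slow variation radius. Let $B_Y$ be the closed $\gamma_Y$-ball of center $Y$ and radius $r$, and $B'_Z$ the closed $\lambda^2\gamma_Z$-ball of center $Z$ and radius $r$. By partitions of unity,
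\[
f=\int f_Y|\gamma_Y|^{1/2}dY,\qquad b=\int b_Z|\lambda^2\gamma_Z|^{1/2}dZ,
\]
where $f_Y$ and $b_Z$ are supported in the balls of half the radius. Set
\[
d_1=\dist_{\gamma_Z^\sigma}(X,B_Y),\qquad d_2=\dist_{\gamma_Y^\sigma}(X,B'_Z),\qquad\varrho=1+d_1/\lambda+d_2 .
\]

\emph{Step 1: one pair of balls.} We claim that, for any $n$ and for $k$ large enough,
\begin{equation}\label{eq:pair}
|f_Y\moy_\theta b_Z(X)|\le Cw_1(Y)w_2(Z)\varrho^{-n}.
\end{equation}
The inner integral in~\eqref{eq:moy} is a Fourier transform of $f_Y$, so it is bounded by $Cw_1(Y)|\gamma^\sigma_Y|^{1/2}\jap{z}_{\gamma_Y^\sigma}^{-n-2d-1}$. On the support of $b_Z(X+\theta z)$ we have $|z|_{\gamma_Y^\sigma}\ge d_2$. This gives the bound $Cw_1(Y)w_2(Z)(1+d_2)^{-n}$.

If $d_1>0$, convexity provides $\zeta$ with $|\zeta|_{\gamma_Z}=1$ such that $\sigma(y,\zeta)\ge d_1$ whenever $X+y\in B_Y$. Integrate by parts $n$ times in $z$ along $\zeta$. Up to a bounded factor, this replaces $b_Z$ by $\partial_\zeta^nb_Z$ and $f_Y$ by $\sigma(y,\zeta)^{-n}f_Y$. An affine function $l$ that is positive on $B_Y$ satisfies $|\nabla l|_{\gamma_Y}\le 2l/r$ on the half ball. Hence the $\gamma_Y$-derivatives of $\sigma(y,\zeta)^{-n}f_Y$ are $O(d_1^{-n}w_1(Y))$. The previous argument now gives the bound $Cw_1(Y)w_2(Z)(\lambda/d_1)^n$, and~\eqref{eq:pair} follows.

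\emph{Step 2: geometry.} For any $X_1,X_2$, the values of $\gamma$ and of $w_1$ at these points are comparable up to
\begin{equation}\label{eq:imptemp}
C\jap{\lambda^{-1}(X_1-X_2)}^N_{\gamma^\sigma_{X_1}} .
\end{equation}
This is clear if $X_2\in B_{X_1}$. Otherwise $\rho=|X_1-X_2|_{\gamma_{X_1}^\sigma}\ge c\lambda^{3/2}$, by the restriction on $\lambda$. Then $\rho\le C(\rho/\lambda)^3$, and temperance gives~\eqref{eq:imptemp}.

Let $Y_1\in B_Y$ and $Z_1\in B_Z'$ realize the distances $d_1$ and $d_2$. The point $X'=Y_1+Z_1-X$ satisfies $|X'-Z_1|_{\gamma^\sigma_{Z_1}}\le Cd_1$ and $|X'-Y_1|_{\gamma^\sigma_{Y_1}}\le Cd_2$. By~\eqref{eq:imptemp}, the forms $\gamma_{Y_1}$, $\gamma_{X'}$ and $\gamma_{Z_1}$ are comparable up to $C\varrho^N$. Therefore
\[
|X-Y_1|_{\gamma_{Y_1}^\sigma}\le C\lambda\varrho^N,\qquad|X-Z_1|_{\gamma_{Z_1}^\sigma}\le C\varrho^N .
\]
So $\gamma_X,\gamma_Y,\gamma_Z$ are comparable up to $C\varrho^N$. Using~\eqref{eq:imptemp} for $w_1$ and temperance for $w_2$, we also get $w_1(Y)w_2(Z)\le C\varrho^N(w_1w_2)(X)$. Finally $\lambda^2\gamma\le C\gamma^\sigma$, whence
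\[
|X-Y|_{\gamma_X}+\lambda|X-Z|_{\gamma_X}\le C\varrho^N .
\]

\emph{Step 3: summation.} For $n$ large, the product of~\eqref{eq:pair} with $|\gamma_Y|^{1/2}|\lambda^2\gamma_Z|^{1/2}$ is at most
\[
C(w_1w_2)(X)\,|\gamma_X|^{1/2}\jap{X-Y}_{\gamma_X}^{-2d-1}\,|\lambda^2\gamma_X|^{1/2}\jap{X-Z}_{\lambda^2\gamma_X}^{-2d-1}.
\]
Integrating in $Y$ and $Z$ proves the lemma.
\end{proof}

The double integral in this proof converges without any condition on the supports. By dominated convergence, it is the limit of $f_\nu\moy_\theta b_\nu$ for any bounded sequences of test functions that eventually agree with $f$ and $b$ on each compact set. Such sequences are obtained with cutoffs bounded in $S(1,g)\subset S(1,G)$. This defines $\moy_\theta$ on $\cA$, independently of all choices. Lemma~\ref{lem:prod}, the Leibniz rule and the identities below extend to $\cA$ by the same limit.

\subsection{Expansion of commutators}

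In linear coordinates $(X^\alpha)$, let $J^{\alpha\beta}=\{X^\alpha,X^\beta\}$, so that $H_f^\beta=\sum_\alpha J^{\alpha\beta}\partial_\alpha f$. For $j\ge1$, the expression
\begin{equation}\label{eq:B}
\cB_j^\theta(f,b)=\sum J^{\alpha_2\beta_2}\cdots J^{\alpha_j\beta_j}\bigl(\partial_{\alpha_2}\cdots\partial_{\alpha_j}H_f^{\beta_1}\bigr)\moy_\theta\bigl(\partial_{\beta_1}\cdots\partial_{\beta_j}b\bigr)
\end{equation}
does not depend on the coordinates, and $\partial_\theta^j(f\moy_\theta b)=(2i)^{-j}\cB_j^\theta(f,b)$. Taylor's formula at $\theta=0$ gives
\begin{equation}\label{eq:exp}
\begin{gathered}
\cH_fb=\frac12\int_{-1}^1\cB_1^\theta(f,b)\,d\theta,\qquad
\cH_p^{(3)}b=-\frac1{16}\int_{-1}^1(1-|\theta|)^2\cB_3^\theta(p,b)\,d\theta=\cD b+\cH_p^{(5)}b,\\
\cD b=-\frac1{24}\cB_3^0(p,b),\qquad\cH_p^{(5)}b=\frac1{768}\int_{-1}^1(1-|\theta|)^4\cB_5^\theta(p,b)\,d\theta .
\end{gathered}
\end{equation}
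To estimate~\eqref{eq:B} at a point $X$, we always use $g_X$-orthonormal coordinates. In these, $|J^{\alpha\beta}|\le h(X)$. For instance, \ref{ii} shows that
\begin{equation}\label{eq:Gamma}
\cD=\Gamma\cdot\nabla^3,\qquad|\nabla^k\Gamma|_g\le C_k'h^2\quad(k\ge0),
\end{equation}
where $\Gamma$ is a real contravariant tensor of rank three.

\begin{lemma}\label{lem:H3}
Let $1\le\lambda\le e^L\hb^{-2/3}$, let $w$ be a $(g,\lambda)$-weight, and let $j\in\{3,5\}$. For every $\ell$ there are $k$ and $C$ such that, if $b\in S(w,g)$ satisfies $|\nabla^ib|_g\le\lambda^iw$ for $1\le i\le k$, then
\[
|\nabla^\ell\cH_p^{(j)}b|_g\le Ch^{j-1}\lambda^{j+\ell}w .
\]
\end{lemma}

\begin{proof}
Fix $X$, and let $\nu(Y)$ be the least $M$ such that $g_X$ and $g_Y$ are comparable up to $M$. This is an admissible weight, uniformly in $X$, and $\nu(X)=1$. A partial derivative of order $\ell$ of $\cB_j^\theta(p,b)$ is a sum of products $f_1\moy_\theta b_1$ with coefficients $O(h(X)^{j-1})$. Here $f_1$ is a derivative of order at least two of a component of $H_p$, so it is bounded in $S(\nu^{j+\ell},g)$ by~\ref{ii}. The function $b_1$ is a derivative of $b$ of order between $j$ and $j+\ell$, so $\lambda^{-j-\ell}b_1$ has as many bounded seminorms in $S(\nu^{j+\ell}w,\lambda^2g)$ as we wish. Apply Lemma~\ref{lem:prod} and evaluate at $X$.
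\end{proof}

\section{The classical dynamics}\label{sec:classical}

\begin{lemma}\label{lem:flow}
The bound~\ref{i} also holds for $g^\sigma$ and $G$, and $h\circ\phi^t\le C_0^2e^{2|t|}h$. For each $k\ge1$,
\begin{equation}\label{eq:flow}
|\nabla^k\phi^t|_g\le Ce^{k|t|},\qquad|\nabla^k(b\circ\phi^t)|_g\le Ce^{k|t|}\max_{1\le j\le k}|\nabla^jb|_g\circ\phi^t .
\end{equation}
\end{lemma}

\begin{proof}
By~\ref{i} at times $\pm t$, the metrics $(\phi^t)^*g$ and $g$ are comparable up to $C_0^2e^{2|t|}$. Since $d\phi^t$ is symplectic, the same holds for $g^\sigma$ and $G$, and the bound on $h$ follows. For $k\ge2$, differentiate Hamilton's equation $k$ times and use Duhamel's formula. This writes $\nabla^k\phi^t$ as a finite sum of terms
\[
\int_0^t(d\phi^{t-s}\circ\phi^s)\,(\nabla^jH_p\circ\phi^s)\bigl(\nabla^{k_1}\phi^s,\dots,\nabla^{k_j}\phi^s\bigr)\,ds,\qquad j\ge2,\quad k_i\ge1,\quad\sum k_i=k .
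\]
By induction, each has norm at most $C\int_0^te^{t-s}e^{ks}ds\le Ce^{kt}$. The chain rule gives the second estimate in~\eqref{eq:flow}.
\end{proof}

\begin{lemma}\label{lem:temp}
\begin{enumerate}[label=(\alph*)]
\item For all $t,X,Y$, we have $\Delta(\phi^tX,\phi^tY)\le C(e^{|t|}\Delta(X,Y))^N$.
\item If $m$ is an admissible weight and $|s|\le t\le T_*+L$, then $m\circ\phi^s$ is a $(g,e^t)$-weight with uniform constants.
\end{enumerate}
\end{lemma}

\begin{proof}
For $c$ small enough,
\begin{equation}\label{eq:lip}
|X-Y|_{g_X}\le ce^{-|t|}\quad\Longrightarrow\quad|\phi^tX-\phi^tY|_{g_{\phi^tX}}\le Ce^{|t|}|X-Y|_{g_X}.
\end{equation}
Indeed, consider the curve $u\mapsto\phi^t(X+u(Y-X))$, $u\in[0,1]$. As long as it stays in the slow variation ball of $\phi^tX$, its speed for $g_{\phi^tX}$ is at most $Ce^{|t|}|X-Y|_{g_X}\le Cc$. So it never leaves this ball.

(a) Split $Y-X=\zeta'+\zeta''$ by~\eqref{eq:split}, with $|\zeta'|_{g_X}\le ce^{-|t|}$ and $|\zeta''|_{g_X^\sigma}\le Ce^{|t|}\Delta(X,Y)^2$. Apply~\eqref{eq:lip} to the pair $(X,X+\zeta')$, and~\ref{iii} to the pair $(X+\zeta',Y)$ in both orders. We find that $g_{\phi^tX}$ and $g_{\phi^tY}$ are comparable up to $C(e^{|t|}\Delta(X,Y))^N$. The same is then true for $G$. For $Z\in[X,Y]$ we have $\Delta(X,Z)\le\Delta(X,Y)$, so Lemma~\ref{lem:flow} yields
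\[
|d\phi^t(Z)(Y-X)|_{G_{\phi^tX}}\le C\bigl(e^{|t|}\Delta(X,Y)\bigr)^N .
\]
Integrate along the segment.

(b) If $|X-Y|_{g_X}\le ce^{-t}$, then $m(\phi^sX)$ and $m(\phi^sY)$ are comparable by~\eqref{eq:lip}. Otherwise $|X-Y|_{g_X^\sigma}\ge ce^{-t}/\hb\ge c'e^{t/2}$. By (a), the two values are then comparable up to $C(e^t\Delta(X,Y))^N\le C\jap{X-Y}_{g_X^\sigma}^{3N}$.
\end{proof}

\section{Mapping properties of the expansion}\label{sec:terms}

For $a\in S(m,g)$, $j\ge1$ and $s>0$, set
\[
b_j(s)=\cH_p^{(3)}\cE_{j-1}(s)a,\qquad w_j(s)=h^2e^{3s}\varepsilon_s^{j-1}m(s).
\]
By~\eqref{eq:defs}, $\varepsilon_s\circ\phi^{t-s}=\int_0^s(h\circ\phi^{t-s'})^2e^{3s'}ds'$. Its derivative in $s$ is $(h\circ\phi^{t-s})^2e^{3s}$, and therefore
\begin{equation}\label{eq:intw}
\int_0^tw_j(s)\circ\phi^{t-s}\,ds=\frac1j\,\varepsilon_t^j\,m(t).
\end{equation}

\begin{proposition}\label{prop:terms}
For all $j\ge1$ and $\ell$, there are $k$ and $C$ such that, for $0<t\le T_*+L$,
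\[
|b_j(t)|^{(\ell)}_{S(w_j(t),g(t))}+|\cE_j(t)a|^{(\ell)}_{S(\varepsilon_t^jm(t),g(t))}\le C|\nabla a|^{(k)}_{S(m,g)} .
\]
\end{proposition}

\begin{proof}
The function $h$ is an admissible weight. By Lemma~\ref{lem:temp}(b), $\varepsilon_t^{j-1}m(t)$ is thus a $(g,e^t)$-weight with uniform constants. We argue by induction on $j$. The derivatives of order $i\ge1$ of $\cE_{j-1}(t)a$ are bounded by $Ce^{it}\varepsilon_t^{j-1}m(t)$ times a seminorm of $\nabla a$. This is~\eqref{eq:flow} if $j=1$, and the induction hypothesis otherwise. Lemma~\ref{lem:H3} with $\lambda=e^t$ gives the estimate on $b_j(t)$. By~\eqref{eq:flow}, $b_j(s)\circ\phi^{t-s}$ is then bounded in $S(w_j(s)\circ\phi^{t-s},g(t))$. Integrating in $s$ and using~\eqref{eq:intw} gives the estimate on $\cE_j(t)a$.
\end{proof}

\section{The quantum dynamics}\label{sec:quantum}

\subsection{The matrix of an operator}

Let $\cN_X\ge1$ be the Weyl quantization of $\jap{\cdot-X}_{G_X}^2$. By~\eqref{eq:normal} and symplectic invariance, it is unitarily equivalent to $1+|x|^2+|D|^2$. The following standard properties of the harmonic oscillator therefore hold uniformly in $X$.
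\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} If $q_1,\dots,q_n$ are polynomials of total degree at most $2k$, with $|\nabla^jq_i(X)|_{G_X}\le1$ for all $i,j$, then $\|q_1^\w\cdots q_n^\w\cN_X^{-k}\|\le C$.
\item\label{N2} If $\psi$ is supported in the unit $G_X$-ball about $X$, the trace norm of $\cN_X^k\psi^\w\cN_X^k$ is bounded by a seminorm of $\psi$ in $S(1,G_X)$.
\end{enumerate}
In this section $(\varphi_Z)$ is a partition of unity for $G$. Thus $\int\varphi_Z\,dZ=1$ and, for each $k$,
\begin{equation}\label{eq:factor}
\varphi_Z^\w=\cN_Z^{-k}\cK_Z\cN_Z^{-k},
\end{equation}
with $\cK_Z$ uniformly bounded in trace norm. For an operator $A$ that is continuous on $\cS$, set
\[
[A]_k(X,Y)=\|\cN_X^{-k}A\cN_Y^{-k}\|_{L^2\to L^2}\in[0,\infty].
\]
This is nonincreasing in $k\in\N$.

\begin{lemma}\label{lem:matrix}
\begin{enumerate}[label=(\alph*)]
\item For every $n$, we have $[\Id]_k\le C\Delta^{-n}$ if $k$ is large enough.
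\item For $v\in\cS$, the integral $v=\int\varphi_Z^\w v\,dZ$ converges in $\cS$. For each $j$ there is $N$ such that, for all $k$ and $u\in L^2$,
\[
\|\cN_0^ju\|\le C_{j,k}\sup_Z\Delta(Z,0)^N\|\cN_Z^{-k}u\| .
\]
\item We have $[AB]_k(X,Y)\le C\int[A]_k(X,Z)[B]_k(Z,Y)\,dZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $\zeta$ with $|\zeta|_{G_X+G_Y}=1$ and $\sigma(X-Y,\zeta)=|X-Y|_{(G_X+G_Y)^\sigma}$. The operators $\Sigma_X=\sigma(\cdot-X,\zeta)^\w$ and $\Sigma_Y=\sigma(\cdot-Y,\zeta)^\w$ commute, and $\Sigma_Y-\Sigma_X=\sigma(X-Y,\zeta)$. Expanding $(\Sigma_Y-\Sigma_X)^{2k}$ and using~\ref{N1}, we get
\begin{equation}\label{eq:two}
\|\cN_X^{-k}\cN_Y^{-k}\|\le C\jap{X-Y}_{(G_X+G_Y)^\sigma}^{-2k}.
\end{equation}
By duality, $|X-Y|^2_{(G_X+G_Y)^\sigma}=\min_Z\bigl(|X-Z|_{G_X}^2+|Z-Y|_{G_Y}^2\bigr)$. So~\eqref{eq:Delta} gives $\Delta(X,Y)\le C\jap{X-Y}^N_{(G_X+G_Y)^\sigma}$, and (a) follows.

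(b) By~\ref{N1} and temperance, $\|\cN_0^j\cN_Z^{-j}\|\le C\Delta(Z,0)^{N}$. With~\ref{N2}, this gives
\[
\|\cN_0^j\varphi_Z^\w u\|\le C_{j,k}\Delta(Z,0)^N\|\cN_Z^{-k}u\|,
\]
where $N$ does not depend on $k$. For $v\in\cS$ we have $\|\cN_Z^{-k}v\|\le[\Id]_k(Z,0)\|\cN_0^kv\|$. By (a), the integral converges in $\cS$, and its value is $v$ because $\int\varphi_Z\,dZ=1$. By duality $u=\int\varphi_Z^\w u\,dZ$ in $\cS'$. Integrating the last display in $Z$ gives the estimate.

(c) Insert $\int\varphi_Z^\w\,dZ$ between $A$ and $B$ and use~\eqref{eq:factor}.
\end{proof}

We need to keep track of polynomial losses in a parameter $R\ge1$. We write $F_1\lessapprox F_2$ if $F_1\le CR^KF_2$, with $C$ and $K$ independent of $R$. A positive function $w$ is \emph{$R$-moderate} if $w(Y)\lessapprox\Delta(X,Y)^Nw(X)$ for some $N$. Admissible weights are $R$-moderate. The class is stable under products and positive superpositions. By Lemma~\ref{lem:temp}(a), it is stable under composition with $\phi^t$ when $e^{|t|}\le R$.

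We say that $A$ \emph{has order $w$} if for every $n$ there is $k$ such that
\[
[A]_k(X,Y)\lessapprox w(X)\Delta(X,Y)^{-n}.
\]
In all the statements below, each estimate in a conclusion uses only finitely many of the estimates in the hypothesis.

\begin{lemma}\label{lem:order}
Let $w$ and $w'$ be $R$-moderate.
\begin{enumerate}[label=(\alph*)]
\item If $|\nabla^jb|_G\lessapprox w$ for every $j$, then $b^\w$ has order $w$.
\item If $A$ has order $w$ and $B$ has order $w'$, then $AB$ has order $ww'$.
\item If $A$ has order $w$, then its Weyl symbol is a function $a$ with $|a|\lessapprox w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $b=\int b\varphi_Z\,dZ$. By~\ref{N2},
\[
[b^\w]_k(X,Y)\lessapprox\int[\Id]_k(X,Z)\,w(Z)\,[\Id]_k(Z,Y)\,dZ .
\]
Thus (a) and (b) follow from Lemma~\ref{lem:matrix} and~\eqref{eq:conv}.

For (c), recall that the Weyl symbol of a trace class operator $B$ is $Z\mapsto2^d\tr(\Pi_ZB)$, where $\Pi_Z$ is the unitary involution that quantizes $X\mapsto2Z-X$. By~\eqref{eq:factor}, the symbol $a_{X,Y}$ of $\varphi_X^\w A\varphi_Y^\w$ satisfies
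\[
|a_{X,Y}(Z)|\le C[A]_k(X,Y)\,[\Pi_Z]_k(Y,X).
\]
The operator $\Pi_Z\cN_X\Pi_Z$ is the oscillator with form $G_X$ and center $2Z-X$. The proof of~\eqref{eq:two} applies to it and gives
\[
[\Pi_Z]_k(Y,X)\le C\jap{2Z-X-Y}_{(G_X+G_Y)^\sigma}^{-2k}.
\]
Now $G_X\le C\Delta(X,Y)^N(G_X+G_Y)^\sigma$ and $2(Z-X)=(2Z-X-Y)+(Y-X)$. Hence, for $2k\ge n$, the right-hand side is at most $C\Delta(X,Y)^{Nn}\Delta(X,Z)^{-n}$. Taking $k$ large, we obtain for every $n$
\[
|a_{X,Y}(Z)|\lessapprox w(X)\Delta(X,Y)^{-n}\Delta(X,Z)^{-n}.
\]
So $\iint|a_{X,Y}(Z)|\,dY\,dX\lessapprox w(Z)$. By Lemma~\ref{lem:matrix}(b), $\iint a_{X,Y}\,dY\,dX$ is the symbol of $A$.
\end{proof}

\subsection{The matrix of the propagator}

\begin{proposition}\label{prop:U}
The operator $P$ is self-adjoint. The operators $U(t)=e^{-itP}$ are continuous on $\cS$, locally uniformly in $t$. For every $n$ there are $k,K,C$ such that
\[
[U(t)]_k(\phi^tX,Y)\le Ce^{K|t|}\Delta(X,Y)^{-n},\qquad|t|\le T_*+L .
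\]
\end{proposition}

\begin{proof}
For $w>0$, put $\|u\|_{w,k}=\sup_Xw(X)\|\cN_X^{-k}u\|$.

\emph{Step 1: an a priori estimate.} Let $u\in C(\R;L^2)$ solve $i\partial_tu=p^\w u$ in $\cS'$. Let $w$ be bounded, with $w(X)\le M_1\Delta(X,Y)^{N_1}w(Y)$ for all $X,Y$. We claim that, for $k$ large in terms of $N_1$,
\begin{equation}\label{eq:apriori}
\|u(t)\|_{w\circ\phi^{-t},k}\le Ce^{K|t|}\|u(0)\|_{w,k},\qquad|t|\le t_0:=1+\frac1{2K}\log\frac1\hb ,
\end{equation}
where $C$ and $K\ge1$ depend on $w$ only through $M_1$ and $N_1$.

Fix $X$ and $t\ge0$, and write $X_s=\phi^sX$. Take $v\in\cS$ with $\|\cN_{X_t}^kv\|=1$, and solve
\[
i\partial_sv_s=q_{X_s}^\w v_s,\qquad v_t=v,
\]
with $q_{X_s}$ as in Lemma~\ref{lem:taylor}. The propagator of a real, time-dependent polynomial of degree two is unitary, acts smoothly on $\cS$, and satisfies the exact Egorov theorem~\cite[Chapter~3]{CR}. Here its classical flow from time $t$ to time $s$ is $Z\mapsto X_s+d\phi^{s-t}(X_t)(Z-X_t)$. Lemma~\ref{lem:flow} and~\ref{N1} give
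\[
\|\cN_{X_s}^kv_s\|\le Ce^{2kt},\qquad0\le s\le t .
\]
By Lemma~\ref{lem:taylor} and Lemma~\ref{lem:order}(a) with $R=1$, for any $n$ and for $k$ large,
\[
[(p-q_{X_s})^\w]_k(Z,X_s)\le C\hb^{1/2}\Delta(X_s,Z)^{-n}.
\]
Using Lemma~\ref{lem:matrix}(b) and~\eqref{eq:factor}, we deduce that
\[
\Bigl|\frac d{ds}(u(s),v_s)\Bigr|=\bigl|\bigl(u(s),(p-q_{X_s})^\w v_s\bigr)\bigr|\le C\hb^{1/2}e^{2kt}\int\Delta(X_s,Z)^{-n}\|\cN_Z^{-k}u(s)\|\,dZ .
\]
Lemma~\ref{lem:temp}(a) gives $w(X)\le C(e^s\Delta(X_s,Z))^Nw(\phi^{-s}Z)$. Choose $n\ge N+2d+1$. Integrate in $s$, multiply by $w(X)$, and take the supremum over $v$ and $X$. The function $\Phi(t)=\|u(t)\|_{w\circ\phi^{-t},k}$ then satisfies
\[
\Phi(t)\le Ce^{Kt}\Bigl(\Phi(0)+\hb^{1/2}\int_0^t\Phi(s)\,ds\Bigr).
\]
It is locally bounded because $w$ is bounded. Gr\"onwall's lemma gives $\Phi(t)\le Ce^{Kt}\exp(C\hb^{1/2}e^{Kt})\Phi(0)$, which proves~\eqref{eq:apriori}.

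\emph{Step 2: self-adjointness.} Suppose that $u_0\in L^2$ and $p^\w u_0=\pm i\mu u_0$ in $\cS'$, with $\mu>0$. Apply~\eqref{eq:apriori} to $u(t)=e^{\pm\mu t}u_0$, with $w=1$ and $t=\pm1$. We get $e^\mu\|u_0\|_{1,k}\le C\|u_0\|_{1,k}$, so $u_0=0$ if $\mu$ is large. Both deficiency indices of the symmetric operator $p^\w$ therefore vanish.

\emph{Step 3: iteration.} Fix $Y$, $n$ and $M\ge1$. Let $w=\min(\Delta(\cdot,Y)^n,M)$ and $w_s=w\circ\phi^{-s}$. By~\eqref{eq:Delta} and Lemma~\ref{lem:temp}(a), $w_s(X)\le C(e^{|s|}\Delta(X,Z))^Nw_s(Z)$, uniformly in $s,Y,M$. With this $N$, set
\[
\tilde w_s(X)=\inf_Z\Delta(X,Z)^Nw_s(Z),\qquad\text{so that}\qquad\tilde w_s\le w_s\le Ce^{N|s|}\tilde w_s .
\]
By the second inequality in~\eqref{eq:Delta}, $\tilde w_s$ satisfies the hypothesis of Step~1 with $M_1,N_1$ independent of $s,Y,M$. So there are $k,K,t_0$, independent of $s,Y,M$, such that $u(t)=U(t)u_0$ satisfies
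\[
\|u(s+\tau)\|_{w_{s+\tau},k}\le Ce^{N|s|+K|\tau|}\|u(s)\|_{w_s,k},\qquad|\tau|\le t_0 .
\]
Any time $|t|\le T_*+L$ is reached in at most $\frac43K+L+1$ such steps, and this number does not depend on $\hb$. Enlarging $K$ and letting $M\to\infty$, we obtain
\[
\sup_X\Delta(X,Y)^n\|\cN_{\phi^tX}^{-k}U(t)u_0\|\le Ce^{K|t|}\sup_X\Delta(X,Y)^n\|\cN_X^{-k}u_0\|\le Ce^{K|t|}\|\cN_Y^ku_0\| .
\]
The last inequality is Lemma~\ref{lem:matrix}(a), provided $k$ was chosen large enough. This is the matrix estimate. Take $Y=0$ and apply Lemmas~\ref{lem:temp}(a) and~\ref{lem:matrix}(b). This shows that $U(t)$ is continuous on $\cS$, uniformly for $|t|\le1$. The group law covers the other times.
\end{proof}

For $u\in\cS$, the map $t\mapsto U(t)u$ is continuous in $L^2$ and locally bounded in $\cS$. It is therefore continuous in $\cS$, and $C^1$ by the equation. Testing against Schwartz functions now justifies the formula
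\begin{equation}\label{eq:duh}
\frac d{ds}\,e^{\pm s\cH_p}b_s=e^{\pm s\cH_p}(\partial_s\pm\cH_p)b_s\qquad\text{in }\cS'(W).
\end{equation}
It holds whenever $b_s\in\cA$ is $C^1$ in $s$, and $b_s$, $\partial_sb_s$ have polynomial growth locally uniformly in $s$.

\subsection{Symbol estimates with exponential loss}

\begin{proposition}\label{prop:crude}
Let $w$ be $R$-moderate. For every $\ell$ there are $k,K,C$ such that, if $|t|\le T_*+L$ and $e^{|t|}\le R$, then
\[
|e^{t\cH_p}b|^{(\ell)}_{S(w\circ\phi^t,g)}\le CR^K|b|^{(k)}_{S(w,g)},\qquad b\in S(w,g).
\]
They depend on $w$ only through the constants in the definition of an $R$-moderate function.
\end{proposition}

\begin{proof}
For $\zeta\ne0$, the function $\mu_\zeta(X)=|\zeta|_{g_X}$ is an admissible weight, uniformly in $\zeta$. We prove the following by induction on $\ell$, for all $w$ and $t$ as in the statement.
\begin{equation}\label{eq:claim}
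\begin{gathered}
\text{If }|\nabla^jb|_g\lessapprox w\text{ for every }j,\text{ then }(\partial_{\zeta_1}\cdots\partial_{\zeta_\ell}e^{t\cH_p}b)^\w\\
\text{has order }(w\circ\phi^t)\,\mu_{\zeta_1}\cdots\mu_{\zeta_\ell},\text{ uniformly in }\zeta_1,\dots,\zeta_\ell .
\end{gathered}
\end{equation}
By Lemma~\ref{lem:order}(c), this shows that $e^{t\cH_p}b$ is smooth and that $|\nabla^\ell e^{t\cH_p}b|_g\lessapprox w\circ\phi^t$. This bound uses finitely many derivatives of $b$, so the proposition follows by linearity.

\emph{Step 1: the case $\ell=0$.} Since $g\le G$, the operator $b^\w$ has order $w$. Apply Lemma~\ref{lem:matrix}(c) twice to $U(t)^*b^\w U(t)$, and write the two integration variables as $\phi^tX'$ and $\phi^tY'$. By Proposition~\ref{prop:U} and Lemma~\ref{lem:temp}(a), for any $n$ and for $k$ large,
\[
[U(t)^*b^\w U(t)]_k(X,Y)\lessapprox\iint\frac{w(\phi^tX')\,dX'\,dY'}{\Delta(X',X)^n\Delta(X',Y')^n\Delta(Y',Y)^n}.
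\]
As $w\circ\phi^t$ is $R$-moderate, \eqref{eq:Delta} and~\eqref{eq:conv} give~\eqref{eq:claim}.

\emph{Step 2: a commutator identity.} Let $f=\sigma(\cdot,\zeta)$, so that $\cH_f=H_f=\partial_\zeta$. Set $f_s=f\circ\phi^{-s}$ and $r_s=\cH_p^{(3)}f_s$. Since $\phi^s$ is symplectic, $H_{f_s}(X)=d\phi^s(\phi^{-s}X)\zeta$. By~\eqref{eq:flow} and the chain rule,
\begin{equation}\label{eq:Hf}
|\nabla^jH_{f_s}|_g\lessapprox\mu_\zeta\circ\phi^{-s},\qquad j\ge0,\quad|s|\le|t| .
\end{equation}
In particular $f_s\in\cA$. By~\eqref{eq:duh}, $f=e^{t\cH_p}f_t-\int_0^te^{s\cH_p}r_s\,ds$. Taking the commutator with $(e^{t\cH_p}b)^\w$, we obtain
\begin{equation}\label{eq:comm}
(\partial_\zeta e^{t\cH_p}b)^\w=(e^{t\cH_p}\cH_{f_t}b)^\w-i\int_0^t\bigl[(e^{s\cH_p}r_s)^\w,(e^{t\cH_p}b)^\w\bigr]\,ds .
\end{equation}

\emph{Step 3: the symbols in~\eqref{eq:comm}.} We claim that, for every $j$,
\begin{equation}\label{eq:newsymb}
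|\nabla^j\cH_{f_t}b|_g\lessapprox w\,(\mu_\zeta\circ\phi^{-t}),\qquad|\nabla^jr_s|_g\lessapprox\mu_\zeta\circ\phi^{-s}.
\end{equation}
By~\eqref{eq:exp}, we have to estimate
\[
\cB_1^\theta(f_t,b)=\sum H_{f_t}^\beta\moy_\theta\partial_\beta b,\qquad
\cB_3^\theta(p,f_s)=-\sum J^{\alpha_2\beta_2}\bigl(\partial_{\alpha_2}\partial_{\alpha_3}H_p^{\beta_1}\bigr)\moy_\theta\bigl(\partial_{\beta_1}\partial_{\beta_2}H_{f_s}^{\alpha_3}\bigr).
\]
Fix $X$ and use $g_X$-orthonormal coordinates, so that $|J^{\alpha\beta}|\le1$. Distribute $j$ partial derivatives by the Leibniz rule. Each resulting factor is a component of a tensor controlled by~\eqref{eq:Hf}, by~\ref{ii}, or by the hypothesis on $b$, in terms of an $R$-moderate weight $w'$. Recall that $g_X$ and $g_Y$ are comparable up to $C\Delta(Y,X)^N$ and that $g\le G$. Hence the seminorms of this factor in $S(\Delta(\cdot,X)^N,G)$ are $\lessapprox w'(X)$, for some $N$ depending on $j$. Lemma~\ref{lem:prod} with $\gamma=G$, evaluated at $X$, gives~\eqref{eq:newsymb}.

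\emph{Step 4: induction.} Take $\zeta=\zeta_\ell$ in~\eqref{eq:comm} and apply the other $\ell-1$ derivatives. On operators they act as commutators, so they obey the Leibniz rule. Each term is then a product of quantized derivatives, of order at most $\ell-1$, of $e^{t\cH_p}\cH_{f_t}b$, $e^{s\cH_p}r_s$ and $e^{t\cH_p}b$. By~\eqref{eq:newsymb}, the induction hypothesis applies to these three symbols. Apart from the factors $\mu_{\zeta_i}$ due to the derivatives, it gives the orders
\[
(w\circ\phi^t)\mu_\zeta,\qquad\mu_\zeta,\qquad w\circ\phi^t .
\]
Lemma~\ref{lem:order}(b) and $|t|\le R$ complete the proof of~\eqref{eq:claim}.
\end{proof}

\section{Quantum evolution before the critical time: proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

Proposition~\ref{prop:U} gives the assertions on $P$. The bounds on $e^{tH_p}a$ and $\cE_j(t)a$ are~\eqref{eq:flow} and Proposition~\ref{prop:terms}. Since $\varepsilon_t\le e^{3L}$, estimate~\eqref{eq:main1} follows from~\eqref{eq:main2} with $j=1$. It remains to bound $\widehat\cE_j(t)a$.

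By~\eqref{eq:defE}, $(\partial_s-\cH_p)\sum_{i<n}\cE_i(s)a=-b_n(s)$. Hence~\eqref{eq:duh} gives, for $n\ge j$,
\begin{equation}\label{eq:dyson}
\widehat\cE_j(t)a=\sum_{j\le i<n}\cE_i(t)a+\widehat\cE_n(t)a,\qquad\widehat\cE_n(t)a=\int_0^te^{(t-s)\cH_p}b_n(s)\,ds .
\end{equation}
The finite sum is controlled by Proposition~\ref{prop:terms}.

Fix $\ell$ and take $R=e^t$. The weights $w_j(s)$, $0<s\le t$, are uniformly $R$-moderate. Let $k$ and $K$ be given by Proposition~\ref{prop:crude} for these weights. They do not depend on $n$. Since $w_n(s)\le(\hb^2e^{3t})^{n-j}w_j(s)$, Proposition~\ref{prop:terms} gives
\[
|b_n(s)|^{(k)}_{S(w_j(s),g)}\le Ce^{kt}(\hb^2e^{3t})^{n-j}|\nabla a|^{(k')}_{S(m,g)},
\]
where $C$ and $k'$ may depend on $n$. By Proposition~\ref{prop:crude} and~\eqref{eq:intw},
\[
|\widehat\cE_n(t)a|^{(\ell)}_{S(\varepsilon_t^jm(t),g)}\le Ce^{(K+k)t}(\hb^2e^{3t})^{n-j}|\nabla a|^{(k')}_{S(m,g)} .
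\]
For $t\le(1-\delta)T_*+L$ we have $\hb^2e^{3t}=e^{3(t-T_*)}\le e^{6L}e^{-3\delta t}$. Choose $n$ so that $3\delta(n-j)\ge K+k$. As $g\le g(t)$, this proves~\eqref{eq:main2}.\qed

\section{Quantum evolution at the critical time: proof of Theorem~\ref{thm:end}}\label{sec:proofend}

Let $m$ be tame. Theorem~\ref{thm:main} and~\eqref{eq:epsbounds} give the result when $t\le\frac{19}{20}T_*$. They also give it when $\hb$ is bounded below, since $T_*$ is then bounded. We may thus assume that $\hb$ is small. In this section we write
\[
|b|_{s,k}=|b|^{(k)}_{S(m(s),g(s))} .
\]

\subsection{An Airy parametrix}

\begin{lemma}\label{lem:param}
For $\frac9{10}T_*\le s\le t\le T_*+L$, there are linear operators $\cV(t,s)$ with $\cV(s,s)=\Id$ and with the following property. Set $\cR(t,s)=(\partial_t-\cH_p)\cV(t,s)$. For every $\ell$ there are $k,K,C$ such that
\[
|\cV(t,s)b|_{t,\ell}+e^s|\cR(t,s)b|_{t,\ell}\le Ce^{K(t-s)}|b|_{s,k}.
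\]
\end{lemma}

\begin{proof}
Put $\lambda=e^s$ and $\tau=t-s$. Then $\hb^2\lambda^3\le C$, and $e^\tau\lambda^{-1/2}\le C\hb^{7/30}$ is small. Let $(\varphi_Y)$ be a partition of unity for $\lambda^2g$. Normalize $|b|_{s,k}=1$, with $k$ large.

\emph{Step 1: moving coordinates.} Fix $Y$, and let $Z=\phi^{-\tau}Y$ and $A_\tau=d\phi^{-\tau}(Y)$. Introduce the variable $y$ by
\[
X=Z+\lambda^{-1}A_\tau y,
\]
and measure $y$ with the Euclidean norm $g_Y$. For $|y|\le2\lambda^{1/2}$ we have $|X-Z|_{g_Z}\le Ce^\tau\lambda^{-1/2}$. So $g_X$ and $g_Z$ are comparable, and Definition~\ref{def:tame} applies to $X$ and $Z$. In the variables $(\tau,y)$,
\[
\partial_\tau-H_p-\cD\quad\text{becomes}\quad\partial_\tau-\Gamma_\tau\cdot\nabla_y^3-Q_\tau,
\]
where $\Gamma_\tau=\lambda^3(A_\tau^{-1})^{\otimes3}\Gamma(Z)$ and
\[
Q_\tau=\lambda A_\tau^{-1}\bigl(H_p(X)-H_p(Z)-\nabla H_p(Z)(X-Z)\bigr)\cdot\nabla_y+\lambda^3(A_\tau^{-1})^{\otimes3}\bigl(\Gamma(X)-\Gamma(Z)\bigr)\cdot\nabla_y^3 .
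\]
The tensor $\Gamma_\tau$ is real and independent of $y$. By~\ref{i} and~\eqref{eq:Gamma}, $|\Gamma_\tau|\le Ce^{3\tau}$. By~\ref{ii}, \eqref{eq:Gamma} and Taylor's formula, the coefficients of $Q_\tau$ and each of their derivatives are
\begin{equation}\label{eq:coeff}
O\bigl(\lambda^{-1}e^{K\tau}\jap y^2\bigr)\qquad\text{on }\{|y|\le2\lambda^{1/2}\}.
\end{equation}

\emph{Step 2: the model equation.} The function $\Psi_0(y)=(\varphi_Yb)(Y+y/\lambda)$ is supported in the unit ball. Its derivatives are bounded by $Cm(\phi^sY)=Cm(\phi^tZ)$. Define
\[
\Psi_\tau=\exp\Bigl(\int_0^\tau\Gamma_{\tau'}\,d\tau'\cdot\nabla_y^3\Bigr)\Psi_0,\qquad\psi_{Y,\tau}(X)=\chi(\lambda^{-1/2}y)\Psi_\tau(y),
\]
where $\chi\in C_c^\infty(\{|y|<2\})$ equals $1$ on the unit ball. The exponential is a Fourier multiplier whose phase is a real cubic polynomial with coefficients $O(e^{3\tau})$. So each Schwartz seminorm of $\Psi_\tau$ is at most $Ce^{K\tau}m(\phi^tZ)$.

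The commutator of $\Gamma_\tau\cdot\nabla_y^3$ with the cutoff is supported in $\{|y|^2\ge\lambda\}$, so its coefficients also satisfy~\eqref{eq:coeff}. Let $F_Y$ be either $\psi_{Y,\tau}$ or $\lambda(\partial_\tau-H_p-\cD)\psi_{Y,\tau}$. Returning to the variable $X$, we obtain for any given $i$ and $n$
\[
|\nabla^iF_Y|_g(X)\le Ce^{K\tau}\lambda^i\,m(\phi^tZ)\,\jap{\lambda(X-Z)}_{g_X}^{-n}.
\]

\emph{Step 3: summation.} On the support of $F_Y$, tameness gives
\[
m(\phi^tZ)\le Ce^{N\tau}\jap{\lambda(X-Z)}_{g_X}^Nm(\phi^tX).
\]
The map $Y\mapsto Z$ preserves Lebesgue measure, and $|g_Y|^{1/2}\le Ce^{2d\tau}|g_X|^{1/2}$ by~\ref{i} and slow variation. Taking $n>N+2d$, we find
\[
\Bigl|\int F_Y|\lambda^2g_Y|^{1/2}dY\Bigr|_{t,\ell}\le Ce^{K\tau}.
\]
Set $\cV(t,s)b=\int\psi_{Y,\tau}|\lambda^2g_Y|^{1/2}dY$. We have proved the required bounds for $\cV(t,s)b$ and for $(\partial_t-H_p-\cD)\cV(t,s)b$. The remaining part of $\cR(t,s)b$ is $-\cH_p^{(5)}\cV(t,s)b$. By Lemmas~\ref{lem:H3} and~\ref{lem:temp}(b), it carries the factor $\hb^4e^{5t}\le Ce^{-t}\le Ce^{-s}$.
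\end{proof}

\subsection{End of the proof}

\begin{proposition}\label{prop:fine}
For every $\ell$ there are $k,K,C$ such that, for $\frac{19}{20}T_*\le t\le T_*+L$ and $0\le s\le t$,
\[
|e^{(t-s)\cH_p}b|_{t,\ell}\le Ce^{K(t-s)}|b|_{s,k}.
\]
\end{proposition}

\begin{proof}
Proposition~\ref{prop:crude}, with $R=e^{T_*+L}$ and $w=m(s)$, provides $k_0$ and $K_0$ such that
\begin{equation}\label{eq:rough}
|e^{(t-s)\cH_p}b|_{t,\ell}\le Ce^{K_0T_*}|b|_{s,k_0},\qquad0\le s\le t .
\end{equation}
If $s\le\frac9{10}T_*$, then $T_*\le20(t-s)$ and we are done. Otherwise~\eqref{eq:duh} gives
\[
e^{(t-s)\cH_p}=\cV(t,s)-\int_s^te^{(t-s_1)\cH_p}\cR(s_1,s)\,ds_1 .
\]
Iterate this identity $n$ times, where $n\ge2K_0$ is a fixed integer. By Lemma~\ref{lem:param}, the terms that contain only $\cV$ and $\cR$ satisfy the desired bound. The last term is, up to sign,
\[
\int_{s\le s_1\le\dots\le s_n\le t}e^{(t-s_n)\cH_p}\cR(s_n,s_{n-1})\cdots\cR(s_1,s)b\,ds_1\cdots ds_n .
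\]
By~\eqref{eq:rough} and Lemma~\ref{lem:param}, its seminorm is at most $Ce^{K_0T_*-ns}e^{K(t-s)}|b|_{s,k}$. This suffices because $ns\ge K_0T_*$.
\end{proof}

Let $t\ge\frac{19}{20}T_*$, and let $K$ be given by Proposition~\ref{prop:fine}. Use~\eqref{eq:dyson} with $n\ge j$ and $3n\ge K+1$. Since $w_n(s)\le(\hb^2e^{3s})^nm(s)$, Propositions~\ref{prop:terms} and~\ref{prop:fine} give
\[
|\widehat\cE_n(t)a|_{t,\ell}\le C|\nabla a|^{(k)}_{S(m,g)}\int_0^te^{K(t-s)}(\hb^2e^{3s})^n\,ds\le C(\hb^2e^{3t})^n|\nabla a|^{(k)}_{S(m,g)} .
\]
The terms $\cE_i(t)a$ are bounded by~\eqref{eq:flow} and Proposition~\ref{prop:terms}. As $\hb^2e^{3t}\le e^{3L}$, Theorem~\ref{thm:end} follows.\qed

\section{The model: proof of Theorem~\ref{thm:sharp}}\label{sec:examples}

In the variables $(x,\eta)=(x,\hslash\xi)$, the metric $g$ is Euclidean and
\[
H_p=-x\partial_x+\bigl(\eta-(xV')'\bigr)\partial_\eta,\qquad\phi^t(x,\eta)=\bigl(e^{-t}x,\ e^t(\eta-V'(x))+V'(e^{-t}x)\bigr).
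\]
So Assumption~\ref{as} holds with $\Lambda=1$, uniformly in $\hslash$. No smaller rate is possible, since $d\phi^t(0)=\operatorname{diag}(e^{-t},e^t)$.

We have $P=e^{iV/\hslash}P_0e^{-iV/\hslash}$, with $P_0=(-x\xi)^\w$. The map $A\mapsto e^{itP_0}Ae^{-itP_0}$ composes symbols with $(x,\xi)\mapsto(e^{-t}x,e^t\xi)$. The symbol $c(x)e^{iy\xi}$ quantizes to $u\mapsto c(\cdot+\frac y2)u(\cdot+y)$. Hence the map $A\mapsto e^{-iV/\hslash}Ae^{iV/\hslash}$ multiplies this symbol by $e^{iV_y(x)/\hslash}$, where $V_y(x)=V(x+\frac y2)-V(x-\frac y2)$. Combining these facts,
\[
e^{t\cH_p}\bigl(e^{i\omega\hslash\xi}\bigr)=e^{i\omega\hslash e^t\xi}\exp\Bigl(\frac i\hslash\bigl(V_{\omega\hslash}(e^{-t}x)-V_{\omega\hslash e^t}(x)\bigr)\Bigr).
\]
Moreover $V_y(0)=y^3/3$ for $|y|\le2$. So for $a=f(\hslash\xi)$, with $f\in\cS(\R)$, and for $t\ge0$,
\begin{equation}\label{eq:exact}
e^{t\cH_p}a(0,\xi)=\frac1{2\pi}\int e^{i\omega\hslash e^t\xi+i\Theta(\omega)}\hat f(\omega)\,d\omega ,
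\end{equation}
where $\Theta$ is real and $\Theta(\omega)=-\varepsilon_t\omega^3$ for $|\omega|\hslash e^t\le2$. This proves~\eqref{eq:airy}.

(a) Let $\chi\in C_c^\infty((1,2))$ be nonnegative, with integral $2\pi$. Take $\hat f(\omega)=e^{i\varepsilon_t\omega^3}\chi(\omega)$. For $t\le\frac32T_*$ we have $\hslash e^t\le1$, so~\eqref{eq:exact} gives $e^{t\cH_p}a(0,0)=1$. The phase $\omega\mapsto y\omega+\varepsilon_t\omega^3$ has second derivative at least $6\varepsilon_t$ on $(1,2)$. By van der Corput's lemma, $\sup|f^{(j)}|\le C\varepsilon_t^{-1/2}$ for $j\le k$. Finally $\varepsilon_t\ge\frac14e^{3(t-T_*)}$ for $t\ge T_*$ and $\hslash\le\frac12$. Normalizing $a$ proves (a).

(b) The function $\log m$ is $1$-Lipschitz for $g$, and $\frac12\le m\le\hslash^{-1}$. If $|X-Y|_g\ge1$, then $|X-Y|_{g^\sigma}\ge\hslash^{-1}$. So $m$ is uniformly admissible.

Suppose that~\eqref{eq:main1} held at $t=T_*$ with $\ell=0$, uniformly in $\hslash$. Apply it to $a=f(\hslash\xi)$, with $f\in C_c^\infty(\R)$, and let $\hslash\to0$. Then $\varepsilon_t\to\frac13$ and $\hslash e^t\to0$. Dominated convergence in~\eqref{eq:exact} at $\xi=0$ gives
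\[
\Bigl|\int\Ai(y)f(y)\,dy\Bigr|\le C\max_{j\le k}\,\sup_ye^{-\jap y}|f^{(j)}(y)| .
\]
Take $f(y)=\chi(y+n)\Ai(y)$ and let $n\to\infty$. By the asymptotics of the Airy function on the negative axis, the left-hand side is at least $cn^{-1/2}$, while the right-hand side is $O(n^ke^{-n})$. This is a contradiction.\qed

\end{document}
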